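\documentclass[11pt]{article}

\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{tikz}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{obs}[thm]{Observation}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\cfree}{$\{C_3,C_5\}$-free}

\begin{document}

\title{A short proof of the structure theorem\\ for dense \cfree{} graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Letzter and Snyder proved that every \cfree{} graph on $n$ vertices with minimum degree above $n/5$ is homomorphic to a generalised Andr\'asfai graph, and deduced that $\{C_3,C_5\}$ has homomorphism threshold $1/5$. We give a short, self-contained proof of both results. Its main step is to show that, if the graph is edge-maximal and $u,w$ have the smallest nonempty common neighbourhood, then every vertex is within distance two of $u$ or $w$.
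\end{abstract}

\section{Introduction}\label{sec:intro}

This paper concerns graphs that have large minimum degree and no short odd cycles. Given a family $\mathcal H$ of graphs, call a graph \emph{$\mathcal H$-free} if none of its subgraphs belongs to $\mathcal H$. A \emph{homomorphism} from $G$ to $H$ is a map $V(G)\to V(H)$ that takes edges to edges; when there is one, $G$ is \emph{homomorphic} to $H$. The \emph{homomorphism threshold} $\delta_{\hom}(\mathcal H)$ is the infimum of those $d\in[0,1]$ for which there is a constant $K$ such that each $\mathcal H$-free graph $G$ with $\delta(G)\ge d|V(G)|$ is homomorphic to an $\mathcal H$-free graph on at most $K$ vertices.

The subject begins with triangle-free graphs. By a theorem of Andr\'asfai, Erd\H{o}s and S\'os \cite{aes}, such a graph on $n$ vertices is bipartite once its minimum degree exceeds $2n/5$. Chen, Jin and Koh \cite{cjk} described the $3$-colourable ones with minimum degree above $n/3$, and \L{}uczak \cite{luczak} showed that the homomorphism threshold of the triangle is $1/3$. For \cfree{} graphs, H\"aggkvist and Jin \cite{hj} obtained a homomorphism to $C_7$ when the minimum degree exceeds $n/4$, and Brandt and Ribe-Baumann \cite{brb} obtained one to the M\"obius ladder on $12$ vertices when it exceeds $4n/17$. These two results were extended to every odd girth by Messuti and Schacht \cite{ms} and by Lu and Wang \cite{lw}, respectively. The threshold itself, asked for by Oberkampf and Schacht \cite{os}, was found by Letzter and Snyder.

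\begin{thm}[Letzter and Snyder \cite{ls}]\label{thm:threshold}
We have $\delta_{\hom}(\{C_3,C_5\})=1/5$.
\end{thm}

Behind this lies an exact structure theorem. For $k\ge1$, the \emph{generalised Andr\'asfai graph} $F_k$ has vertex set $\{0,1,\dots,5k-4\}$, with $i$ and $j$ adjacent when $|i-j|\equiv1\pmod 5$. The first three of these graphs are $K_2$, $C_7$ and the M\"obius ladder just mentioned.

\begin{thm}[Letzter and Snyder \cite{ls}]\label{thm:structure}
Every \cfree{} graph $G$ with $n$ vertices and $\delta(G)>n/5$ admits a homomorphism to one of the graphs $F_k$.
\end{thm}

The proof in \cite{ls} works in an edge-maximal graph. It excludes, by three case analyses, induced $6$-cycles, incomplete M\"obius ladders, and certain pairs of $7$-cycles. From this it deduces that every $7$-cycle is dominating, and it finishes with an induction on blow-ups of $F_k$. Ebsen and Schacht \cite{es} later extended Theorem~\ref{thm:threshold} to every odd girth by a different method, which gives a target of bounded order but does not give Theorem~\ref{thm:structure}. We know of no earlier proof of Theorem~\ref{thm:structure} other than the original one.

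Our purpose is to give a short proof of Theorem~\ref{thm:structure}, and hence of Theorem~\ref{thm:threshold}, that uses none of the steps just listed. We first find a homomorphism to $C_5$ by considering two vertices whose common neighbourhood is nonempty and as small as possible. This homomorphism orients the edges of $G$. The degree condition makes the orientation acyclic, and a topological ordering then gives the map to $F_k$. We also recover the sharp bound on $k$ from \cite{ls} (Corollary~\ref{cor:degree}).

No outside result is needed, but several ideas are borrowed. Using maximality to produce paths of length four, and counting the edges that leave a few chosen vertices, are the basic tools of \cite{ms,ls}. The one configuration that we exclude (Figure~\ref{fig:square}) occurs in \cite[Section~5.1]{ls}, where it is handled by a count over ten vertices together with the lemmas on $6$-cycles and M\"obius ladders; we observe that two such counts suffice on their own. Improving a colouring whose associated orientation is acyclic is an idea of Guichard \cite{guichard} from the theory of circular colourings.

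\subsection{Organisation and Notation}

Section~\ref{sec:overview} states our main tool and derives it from two lemmas, which are proved in Sections~\ref{sec:squares} and~\ref{sec:remote}. Theorem~\ref{thm:structure} is proved in Section~\ref{sec:structure} and Theorem~\ref{thm:threshold} in Section~\ref{sec:threshold}.

Graphs are finite and simple, and $N(x)$ is the neighbourhood of $x$. A \cfree{} graph is \emph{maximal} if adding any edge creates a $C_3$ or a $C_5$. We argue with walks throughout, so \emph{vertices with different names need not be distinct}. A graph is \cfree{} exactly when it has no closed walk of length $5$.

\section{Overview}\label{sec:overview}

Call vertices $x$ and $y$ \emph{close}, and write $x\approx y$, if they have a common neighbour. Call them \emph{linked} if there is a walk of length $3$ between them. Our graphs have no isolated vertices, so every vertex is close to itself. The following facts will be used constantly.

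\begin{obs}\label{obs:walks}
Let $x$ and $y$ be vertices of a \cfree{} graph $G$ without isolated vertices.
\begin{enumerate}[(a)]
\item They are linked if and only if some neighbour of $x$ is close to $y$. In particular, adjacent vertices are linked.
\item They are not both close and linked.
\item If $G$ is maximal and $xy\notin E(G)$, then some vertex is close to both $x$ and $y$, and some neighbour of $x$ is linked to $y$.
\end{enumerate}
\end{obs}

\begin{proof}
Part (a) restates the definition, and (b) says that there is no closed walk of length $5$. For (c) we need a walk of length $4$ from $x$ to $y$. Either $x=y$, or maximality gives a path of length $2$ or $4$ between them. A walk that is too short can be lengthened by going back and forth along an edge.
\end{proof}

Here is our main tool.

\begin{thm}\label{thm:pair}
Suppose that $G$ is maximal \cfree{}, has $n$ vertices and satisfies $\delta(G)>n/5$. Among all close pairs of vertices, equal or not, choose $u,w$ to minimise $|N(u)\cap N(w)|$. Then every vertex of $G$ is within distance two of $u$ or $w$.
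\end{thm}

Its proof involves a single forbidden configuration.

\begin{defn}
A \emph{crossed square} is a quadruple $(a,b,c,d)$ of vertices such that $a\approx b\approx c\approx d\approx a$, while $a$ is linked to $c$ and $b$ is linked to $d$.
\end{defn}

\begin{lem}\label{lem:square}
There is no crossed square in a \cfree{} graph with $n$ vertices and minimum degree above $n/5$.
\end{lem}

With $u$ and $w$ as in Theorem~\ref{thm:pair}, call a vertex \emph{remote} if it is adjacent to neither of them and close to neither of them. Our task is to show that no vertex is remote. The next lemma lets us build a crossed square out of a remote vertex.

\begin{lem}\label{lem:remote}
Let $G,u,w$ be as in Theorem~\ref{thm:pair}, and let $t$ be a remote vertex.
\begin{enumerate}[(a)]
\item Some neighbour of $t$ is remote.
\item If $x\in N(u)$ and $y\in N(w)$, then $t\approx x$, $t\approx y$ or $x\approx y$.
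\end{enumerate}
\end{lem}

We postpone the proofs of the two lemmas and first deduce the theorem. Note that, since $u\approx w$,
\begin{equation}\label{eq:linked}
\text{every vertex of $N(u)\cup N(w)$ is linked to both $u$ and $w$.}
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:pair}]
Suppose that $t$ is remote, and fix $v\in N(u)\cap N(w)$. We first find a remote vertex $z$ that is not linked to $v$. If $t$ is not linked to $v$, take $z=t$. Otherwise, let $z$ be a neighbour of $t$ that is close to $v$, and hence not linked to $v$. This $z$ is linked to $u$ and $w$, so it is close to neither. It is adjacent to neither because $t$ is remote. Thus $z$ is remote.

Next we find $x\in N(u)\setminus N(w)$ that is linked to $z$. By Observation~\ref{obs:walks}(c), some vertex $b$ is close to both $u$ and $z$. It is not adjacent to $v$, since $v$ is not linked to $z$. So $N(u)\cap N(b)$ omits $v$, and by the choice of $u,w$ it is at least as large as $N(u)\cap N(w)$. It therefore contains a vertex $x\notin N(w)$, and $x$ is linked to $z$ because $b\approx z$. Symmetrically, some $y\in N(w)\setminus N(u)$ is linked to $z$.

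As $wx$ and $uy$ are not edges, Observation~\ref{obs:walks}(c) gives $y'\in N(w)$ linked to $x$, and $x'\in N(u)$ linked to $y$. Apply Lemma~\ref{lem:remote}(b) to the triples $(z,x,y)$, $(z,x,y')$ and $(z,x',y)$. In each triple two of the three pairs are linked, so the remaining pair is close:
\[
x\approx y,\qquad z\approx y',\qquad z\approx x'.
\]
By Lemma~\ref{lem:remote}(a), $z$ has a remote neighbour $z'$. This vertex is linked to both $x'$ and $y'$, so Lemma~\ref{lem:remote}(b) applied to $(z',x',y')$ gives $x'\approx y'$. Finally, $x,x'$ share the neighbour $u$, and $y,y'$ share the neighbour $w$. Hence $(x,y,y',x')$ is a crossed square, contrary to Lemma~\ref{lem:square}.
\end{proof}

\section{No crossed squares}\label{sec:squares}

If $G$ has $n$ vertices and $\delta(G)>n/5$, then the degrees of any $5m$ vertices, with repetition allowed, sum to more than $mn$. Consequently,
\begin{equation}\label{eq:count}
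\text{for any list of $5m$ vertices, some vertex is adjacent to more than $m$ entries.}
\end{equation}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.05]
\coordinate (a) at (0,3);   \coordinate (b) at (3,3);
\coordinate (c) at (3,0);   \coordinate (d) at (0,0);
\coordinate (p) at (1.5,3); \coordinate (q) at (3,1.5);
\coordinate (r) at (1.5,0); \coordinate (s) at (0,1.5);
\coordinate (e) at (1,2);   \coordinate (f) at (2,1);
\coordinate (g) at (2,2);   \coordinate (h) at (1,1);
\draw (a)--(d) (b)--(c);
\draw[line width=1.5pt] (a)--(c)--(d)--(b)--cycle;
\foreach \nm/\side in {a/left,b/right,c/right,d/left,p/above,q/right,r/below,s/left,e/left,f/right,g/right,h/left}
  {\fill (\nm) circle (2.4pt); \node[\side=2pt] at (\nm) {$\nm$};}
\end{tikzpicture}
\caption{a crossed square $(a,b,c,d)$, with the closed walk $W$ in bold}
\label{fig:square}
\end{figure}

\begin{proof}[Proof of Lemma~\ref{lem:square}]
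Suppose that $(a,b,c,d)$ is a crossed square, and fix walks $aefc$ and $bghd$. We claim that
\begin{equation}\label{eq:first}
e\approx g\quad\text{or}\quad f\approx h.
\end{equation}
Take $p\in N(a)\cap N(b)$ and $r\in N(c)\cap N(d)$, and consider the closed walk
\[
W=(a\,e\,f\,c\,r\,d\,h\,g\,b\,p)
\]
of length $10$ (see Figure~\ref{fig:square}). By \eqref{eq:count}, three of its entries have a common neighbour, and so no two of these three are linked. Entries whose positions have opposite parity are linked unless the positions differ by $5$, and each position differs by $5$ from only one other. Hence the three positions have the same parity. In other words, the three entries all come from one of the two lists
\[
h,\,a,\,r,\,b,\,f\qquad\text{and}\qquad g,\,c,\,p,\,d,\,e.
\]
In each list consecutive terms are linked, by Observation~\ref{obs:walks}(a) and the relations $a\approx d$ and $b\approx c$. So the three entries are $h,r,f$ or $g,p,e$, which proves \eqref{eq:first}.

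The same claim for the crossed square $(a,d,c,b)$, with the walks $aefc$ and $dhgb$, reads
\begin{equation}\label{eq:second}
e\approx h\quad\text{or}\quad f\approx g.
\end{equation}
Whichever alternatives hold in \eqref{eq:first} and \eqref{eq:second}, some vertex is close to both ends of one of the edges $ef$ and $gh$. This gives a closed walk of length $5$, which is impossible.
\end{proof}

\section{Remote vertices}\label{sec:remote}

\begin{proof}[Proof of Lemma~\ref{lem:remote}]
(a) By Observation~\ref{obs:walks}(c), $t$ has a neighbour $c$ linked to $u$ and a neighbour $d$ linked to $w$. We have $u\approx w$ and $c\approx d$, but $(u,w,c,d)$ is not a crossed square, so $c\not\approx w$ or $d\not\approx u$. Thus one of $c,d$ is close to neither $u$ nor $w$. It is also adjacent to neither, because $t$ is remote.

(b) Suppose that no two of $t,x,y$ are close, and put $\mu=|N(u)\cap N(w)|$. By \eqref{eq:linked} and the remoteness of $t$, the four sets
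\[
N(u)\cup N(w),\qquad N(t),\qquad N(x),\qquad N(y)
\]
are pairwise disjoint. Their union has at least $5\delta(G)-\mu>n-\mu$ vertices, so it meets the common neighbourhood of every close pair. Any two neighbours $s,s'$ of $t$ form a close pair, and neither is close to $t$. Therefore
\begin{equation}\label{eq:share}
\text{for all $s,s'\in N(t)$, one of $u,w,x,y$ is close to both $s$ and $s'$.}
\end{equation}

Being remote, $t$ is adjacent to neither $x$ nor $y$. So it has a neighbour $s_x$ linked to $x$ and a neighbour $s_y$ linked to $y$. If $s_x\approx w$, then $s_x$ is linked to $y$ as well as to $x$, and \eqref{eq:share} fails for $s_x$ and the remote neighbour of $t$ given by (a). Hence $s_x$ is close to neither $x$ nor $w$. Symmetrically, $s_y$ is close to neither $y$ nor $u$. Now \eqref{eq:share} fails for $s_x$ and $s_y$.
\end{proof}

\section{The proof of Theorem~\ref{thm:structure}}\label{sec:structure}

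Theorem~\ref{thm:pair} will supply a homomorphism to $C_5$. The following lemma shows that this is enough.

\begin{lem}\label{lem:acyclic}
Suppose that $G$ has $n$ vertices, contains no $5$-cycle and satisfies $\delta(G)>n/5$. If $G$ is homomorphic to $C_5$, then it is homomorphic to $F_{n+1}$.
\end{lem}

\begin{proof}
Let $\varphi\colon V(G)\to\{0,1,2,3,4\}$ be a colouring in which the colours of adjacent vertices differ by $\pm1$ modulo $5$. Direct each edge $xy$ from $x$ to $y$ when $\varphi(y)\equiv\varphi(x)+1\pmod5$. We show that this orientation is acyclic.

If it is not, let $C$ be a shortest directed cycle. Then $C$ has length $5m$ for some $m\ge2$, and has $m$ vertices of each colour. By \eqref{eq:count}, some vertex $y$ has more than $m$ neighbours on $C$. They do not all have the same colour, so they include both an in-neighbour and an out-neighbour of $y$. Let $p$ be any in-neighbour and $q$ any out-neighbour of $y$ on $C$. The directed path from $p$ to $q$ along $C$ has length congruent to $2$ modulo $5$. Replacing it by $pyq$ gives a closed directed walk, which cannot be shorter than $C$. So $q$ lies exactly two steps after $p$ on $C$. As $p$ and $q$ were arbitrary, $y$ has just two neighbours on $C$, contradicting $m\ge2$.

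We may therefore list the vertices as $v_0,\dots,v_{n-1}$ so that every edge is directed towards its end with the larger index. Put $f(v_i)=5i+\varphi(v_i)$. Along each directed edge, $f$ increases by a positive integer congruent to $1$ modulo $5$. Thus $f$ is a homomorphism to $F_{n+1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:structure}]
By adding edges we may assume that $G$ is maximal \cfree{}. Choose $u,w$ as in Theorem~\ref{thm:pair}, and let $A$ and $B$ be the sets of vertices close to $u$ and to $w$, respectively. By Theorem~\ref{thm:pair} and \eqref{eq:linked}, the sets
\[
V_0=A\cap B,\quad V_1=N(u),\quad V_2=A\setminus B,\quad V_3=B\setminus A,\quad V_4=N(w)\setminus N(u)
\]
partition $V(G)$. All neighbours of vertices in $V_1$ lie in $A=V_0\cup V_2$, and all neighbours of vertices in $V_4$ lie in $B=V_0\cup V_3$. The sets $A$ and $B$ are independent, as there is no closed walk of length $5$, so every remaining edge joins $V_2$ to $V_3$. The partition thus defines a homomorphism to $C_5$, and Lemma~\ref{lem:acyclic} completes the proof.
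\end{proof}

\section{Homomorphism thresholds}\label{sec:threshold}

To pass from Theorem~\ref{thm:structure} to Theorem~\ref{thm:threshold} we need some well-known properties of $F_k$, whose proofs we include. For (a) and (b) compare \cite{ls,es}; part (c) is a special case of a fact about circular cliques due to Bondy and Hell \cite{bh}.

\begin{prop}\label{prop:Fk}
Let $k\ge1$.
\begin{enumerate}[(a)]
\item The graph $F_k$ is $k$-regular and \cfree{}.
\item Any two distinct vertices of $F_k$ are joined by a walk of length $5$.
\item If $k\ge2$, then deleting any vertex of $F_k$ leaves a graph homomorphic to $F_{k-1}$.
\end{enumerate}
\end{prop}

\begin{proof}
The set $S=\{1,6,\dots,5k-4\}$ is closed under negation modulo $5k-3$, and $F_k$ is the Cayley graph of $\mathbb Z_{5k-3}$ with respect to $S$. So $F_k$ is $k$-regular and vertex-transitive. Regard its vertices as integers again. Modulo $5$, an upward step of a walk adds $1$ and a downward step subtracts $1$. A closed walk of length $5$ would therefore go only up or only down, which is absurd. This proves (a).

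The sums of five elements of $S$ are the numbers $5i$ with $1\le i\le5k-4$. These represent all nonzero residues modulo $5k-3$, which proves (b).

Part (c) is clear for $F_2=C_7$. For $k\ge3$ we may assume that the deleted vertex is $4$. Add $5$ to each of $0,1,2,3$ and fix the other vertices. This preserves edges, because an edge $ij$ with $i<4<j$ has $j-i\ge6$. The image lies in $\{5,\dots,5k-4\}$, which induces a copy of $F_{k-1}$.
\end{proof}

\begin{cor}[Letzter and Snyder \cite{ls}]\label{cor:degree}
For $k\ge2$, every \cfree{} graph $G$ with $n$ vertices and $\delta(G)>kn/(5k-3)$ admits a homomorphism to $F_{k-1}$.
\end{cor}

\begin{proof}
By Theorem~\ref{thm:structure} there is a homomorphism $f$ from $G$ to some $F_j$; choose $j$ as small as possible. Then $f$ is surjective, by Proposition~\ref{prop:Fk}(c) if $j\ge2$, and because $G$ has an edge if $j=1$. Pick one preimage of each vertex of $F_j$. No vertex of $G$ is adjacent to more than $j$ of these $5j-3$ vertices, so $\delta(G)\le jn/(5j-3)$. Since $j/(5j-3)$ decreases with $j$, we get $j\le k-1$, and hence $F_j\subseteq F_{k-1}$.
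\end{proof}

If $G$ is maximal, the surjection $f$ exhibits $G$ as a blow-up of $F_j$. Indeed, adding all pairs $xy$ with $f(x)f(y)\in E(F_j)$ creates no closed walk of length $5$, so these pairs are already edges.

\begin{proof}[Proof of Theorem~\ref{thm:threshold}]
Given $d>1/5$, choose $k\ge2$ with $k/(5k-3)<d$. By Corollary~\ref{cor:degree}, every \cfree{} graph $G$ with $\delta(G)\ge d|V(G)|$ is homomorphic to the \cfree{} graph $F_{k-1}$. So the threshold is at most $1/5$.

In the other direction, $F_k$ is \cfree{} and $\delta(F_k)>|V(F_k)|/5$. By Proposition~\ref{prop:Fk}(b), every homomorphism from $F_k$ to a \cfree{} graph is injective. As $k$ is arbitrary, the threshold is at least $1/5$.
\end{proof}

\section{Final remarks}

Crossed squares also show that the strict inequality in Theorem~\ref{thm:structure} is needed. The cycles of the $12$-vertex graph in Figure~\ref{fig:square} have lengths $7$, $8$ and $10$. Replacing each of $a,b,\dots,h$ by two nonadjacent copies gives a $4$-regular \cfree{} graph on $20$ vertices that contains a crossed square. Homomorphisms preserve crossed squares, and $F_k$ has none by Lemma~\ref{lem:square}. So this graph is homomorphic to no $F_k$.

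The proof of Lemma~\ref{lem:acyclic} is unchanged if $5$ is replaced by any odd $g\ge3$. It shows that a $C_g$-free graph with $n$ vertices and minimum degree above $n/g$, if homomorphic to $C_g$, is homomorphic to the generalised Andr\'asfai graph on $\{0,\dots,gn+1\}$ whose edges are the pairs with $|i-j|\equiv1\pmod g$. For $g=3$ this is the theorem of Chen, Jin and Koh \cite{cjk} on $3$-colourable triangle-free graphs. For larger odd girth the analogue of Theorem~\ref{thm:structure} can fail, by a construction of Ebsen described in \cite{ls}. It follows that what fails in those examples is already the existence of a homomorphism to $C_g$.

\end{document}
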